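# A one-limit proof of global existence for two-dimensional non-resistive compressible MHD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Li and Sun on global weak solutions of the two-dimensional viscous, non-resistive compressible MHD equations with vertical magnetic field. We add diffusion to the square roots of the density and the magnetic field, and pass to the limit once. A single estimate, proved with a smooth kernel and Young's inequality, gives both the higher integrability of the pressure and the effective viscous flux identity. No artificial pressure, Bogovskii operator, singular integral or div–curl lemma is used.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain, and let $a>0$, $\gamma\ge1$, $\mu>0$ and $\nu:=\lambda+2\mu>0$. We consider
$$
\begin{gathered}
\partial_t\rho+\operatorname{div}(\rho u)=0,\qquad \partial_tb+\operatorname{div}(bu)=0,\qquad u|_{\partial\Omega}=0,\\
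\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla P=\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u .
\end{gathered}\tag{1}
$$
The pressure, internal energy and total energy are
$$
P=a\rho^\gamma+\tfrac12b^2,\qquad H=\tfrac a{\gamma-1}\rho^\gamma+\tfrac12b^2,\qquad E=\int_\Omega\left(\tfrac12\rho|u|^2+H\right).
$$
For $\gamma=1$, the first term of $H$ is replaced by $a\rho\log\rho$. On $H^1_0(\Omega)^2$, the viscous term corresponds to the coercive form
$$
\begin{aligned}
\mathcal A(u,\varphi)&=\int_\Omega\big(\mu\nabla u:\nabla\varphi+(\mu+\lambda)\operatorname{div}u\operatorname{div}\varphi\big)\\
&=\int_\Omega\big(\mu\operatorname{curl}u\operatorname{curl}\varphi+\nu\operatorname{div}u\operatorname{div}\varphi\big).
\end{aligned}
$$
We write $Q=(0,T)\times\Omega$, $L^kL^\ell=L^k(0,T;L^\ell)$, and $p=2\max\{\gamma,2\}$.

**Theorem.** *Let $\Omega$ be of class $C^2$, let $\gamma\ge1$ and $0<\alpha\le\beta$, and suppose that*
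$$
0\le\rho_0\in L^{p/2}(\Omega),\qquad \alpha^2\rho_0\le b_0\le\beta^2\rho_0,\qquad \sqrt{\rho_0}\,u_0\in L^2(\Omega).
$$
*Then there is a triple $(\rho,u,b)$ on $(0,\infty)\times\Omega$ such that the following hold for every $T<\infty$.*

*(a) We have $\rho\ge0$, $\alpha^2\rho\le b\le\beta^2\rho$, $\rho,b\in L^\infty L^{p/2}$, $\sqrt\rho\,u\in L^\infty L^2$ and $u\in L^2H^1_0$.*

*(b) Extend $\rho,b,u$ by zero. For $\xi\in\{\rho,b\}$ and every $h\in C^1([0,\infty))$ with $h'$ bounded, including $h(\xi)=\xi$,*
$$
\partial_th(\xi)+\operatorname{div}(h(\xi)u)+\big(\xi h'(\xi)-h(\xi)\big)\operatorname{div}u=0
$$
*in distributions on $[0,T)\times\mathbb R^2$, with initial value $h(\xi_0)$.*

*(c) The momentum equation in (1) holds in distributions on $[0,T)\times\Omega$, with initial value $\rho_0u_0$.*

*(d) If $E_0$ is the energy of the data, then for every $0\le\psi\in C_c^\infty([0,T))$,*
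$$
-\int_0^T\psi'E\,dt+\int_0^T\psi\,\mathcal A(u,u)\,dt\le\psi(0)E_0 .
$$

This contains the main theorem of Li and Sun [LS, Theorem 1.1], which assumes $\gamma>1$, a boundary with Hölder continuous second derivatives, $0<m\le\rho_0,b_0\le M$ and $u_0\in L^2$. It also contains the extensions to vacuum and to $\gamma=1$ stated in their Remarks 1.1 and 1.2.

### Previous results

The known proofs adapt the theory of Lions [L] and Feireisl, Novotný and Petzeltová [FNP]. Maltese et al. [M] treated a pressure depending on a second transported quantity. Vasseur, Wen and Yu [VWY] treated a pressure depending on two densities by proving compactness of their ratio. Li and Sun construct global strong solutions of a two-parameter regularization of (1), and then pass to two limits using lemmas from [FNP, VWY].

Novotný and Pokorný [NP] extended the two-density argument to general pressure laws. Wen [W] removed the comparability of the densities for exponents at least $9/5$, and noted the application to MHD. Li, Kwon and Sun [LKS] treated general boundary data. We do not recover these extensions.

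For a single fluid, Chaudhuri, Mucha and Zatorska [CMZ] gave a different multilevel construction, based on the Bresch–Jabin criterion [BJ]. The recent results for small $\gamma$ of Yu [Y] and of Liu and Zhang [LZ] retain artificial pressure, density truncations and singular-integral commutators.

### What is new

The contribution is the proof. It rests on two devices which, to our knowledge, are new in this theory.

**Diffusion of the square roots.** If $\varepsilon\Delta\rho$ is added to the continuity equation, the equation for a nonlinear function $h(\rho)$ contains $\varepsilon h''(\rho)|\nabla\rho|^2$. This term is only bounded in $L^1$, which is too weak for the flux argument. The usual scheme therefore builds its test function from $\rho$ itself, adds an artificial pressure for integrability, and removes that pressure by a second compactness argument.

We diffuse $\sqrt\rho$ instead. The $L^1$ term then appears in the momentum equation, where it multiplies a bounded test function. The scheme loses mass, but the loss is shown to vanish by the same inequality that gives strong convergence.

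**A flux estimate at each scale.** We test the momentum equation with $(x\omega_\tau)*\sqrt\rho$, where $\omega_\tau$ is a mollifier, and integrate over the scale $\tau$. Each error is bounded directly, so there is no commutator limit to identify and no limit momentum equation to test. The test function is smooth in $x$, so the argument applies to the Galerkin solutions themselves.

| | [LS], [NP], [W] | This paper |
|---|---|---|
| Limit passages | three, or two after a global strong theory | one |
| Flux-based compactness arguments | two | one |
| Pressure integrability | artificial pressure, Bogovskii operator | Lemma 2 and an explicit boundary test |
| Flux identity | Riesz transforms, div–curl lemma | Lemma 2 |
| Strong convergence | $\rho\log\rho$ and its truncations | convergence of $L^2$ norms |

Several ideas are borrowed.

- The effective viscous flux goes back to Hoff, Serre and Lions. Deducing strong convergence from the equation for the weak limit of a fractional power of $\rho$ is due to Lions [L].
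- Compactness of the ratio comes from [VWY]; see also [NP]. A comparison with a transported label, similar to our Step 2, appears in [VZ].
- Quantitative flux estimates with convolution kernels occur in [BJ].
- The variable $\sqrt\rho$ is familiar in numerical analysis [GQ].
- Boundary concentration of the pressure is excluded in the spirit of [FP].

### Notation and standard facts

Spatial $L^\ell$ norms are written $\|\cdot\|_\ell$, and $\iint$ denotes integration over $Q$. Fix a radial function $0\le\omega\in C_c^\infty(B_1)$ with integral one. Put
$$
\omega_\eta(x)=\eta^{-2}\omega(x/\eta),\qquad [f]_\eta=\omega_\eta*f .
$$
Convolutions are in space, and functions on $\Omega$ are extended by zero. Constants may depend on $T$ and the data, but not on $\varepsilon$.

We use Sobolev and Gagliardo–Nirenberg inequalities, Schaefer's fixed point theorem, elementary compactness theorems, and the following two linear facts.

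**(F1) Linear parabolic theory** (see [LSU]). Let $X$ be a finite-dimensional space of Lipschitz vector fields, and let $v\in C([0,T];X)$ and $f_0\in C^\infty(\overline\Omega)$. The problem
$$
\partial_tf+v\cdot\nabla f+\tfrac12f\operatorname{div}v=\varepsilon\Delta f,\qquad \partial_nf|_{\partial\Omega}=0,\qquad f(0)=f_0\tag{2}
$$
has a unique solution in $H^1(0,T;L^2)\cap L^2H^2\subset C([0,T];H^1)$. The map $v\mapsto f$ is Lipschitz on bounded sets, and the comparison principle holds.

**(F2) Friedrichs' commutator lemma** [DL, Lemma II.1]. For $u\in L^2H^1_0$, extended by zero, and $c\in\mathbb R$, put
$$
L_cf=\partial_tf+\operatorname{div}(fu)+(c-1)f\operatorname{div}u .
$$
Thus $L_cf=\partial_tf+u\cdot\nabla f+cf\operatorname{div}u$ for smooth $f$. As $\eta\to0$, the difference $L_c[f]_\eta-[L_cf]_\eta$ tends to zero in $L^1L^{4/3}$ if $f\in L^\infty L^4$, and in $L^1L^2$ if $f$ is bounded.

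We assume $\gamma>1$ until Section 5.

## 2. The approximate problem

Let $\varepsilon=1/n$ with $n\in\mathbb N$.

**Data.** Put $r_0=\sqrt{\rho_0}$ and $q_0=\sqrt{b_0}=s_0r_0$, where $s_0:\mathbb R^2\to[\alpha,\beta]$ is measurable. Choose first $u_{0\varepsilon}\in C_c^\infty(\Omega)^2$, and then a strictly positive $r_{0\varepsilon}\in C^\infty(\overline\Omega)$, such that
$$
\|r_0(u_{0\varepsilon}-u_0)\|_2\le\varepsilon,\qquad (1+\|u_{0\varepsilon}\|_\infty)\|r_{0\varepsilon}-r_0\|_p\le\varepsilon .
$$
Set $q_{0\varepsilon}=[s_0]_\varepsilon\,r_{0\varepsilon}$. Then $(r_{0\varepsilon},q_{0\varepsilon})\to(r_0,q_0)$ in $L^p$ and $r_{0\varepsilon}u_{0\varepsilon}\to r_0u_0$ in $L^2$. In particular, the initial energies converge to $E_0$.

**Velocity space.** Let $e_1,e_2,\ldots\in C_c^\infty(\Omega)^2$ be an orthonormal basis of $H^3_0(\Omega)^2$. Let $\Pi_N$ be the orthogonal projection onto the span of the first $N$ vectors. The embedding $H^3_0\subset C^1(\overline\Omega)$ is compact, so we can fix $N\ge1/\varepsilon$ with
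$$
\|\varphi-\Pi_N\varphi\|_{C^1}\le\varepsilon^5\|\varphi\|_{H^3}\qquad(\varphi\in H^3_0).\tag{3}
$$
Let $d=\operatorname{dist}(\cdot,\partial\Omega)$. Choose $V\in C^1(\overline\Omega)^2$ equal to $\nabla d$ near $\partial\Omega$, and put $\chi_i=\min\{d,1/i\}V$. Define
$$
X=\operatorname{span}\{e_1,\dots,e_N,\ \chi_1,\dots,\chi_N,\ u_{0\varepsilon}\}.
$$
The elements of $X$ are Lipschitz and vanish on $\partial\Omega$. The fields $\chi_i$ are needed only to control the pressure near the boundary.

**Equations.** In this section and the next, we omit the index $\varepsilon$ on the unknowns. Write
$$
\rho=r^2,\qquad b=q^2,\qquad j=\rho v-\varepsilon\nabla\rho,\qquad \sigma=2\varepsilon|\nabla r|^2 .
$$
We seek $r,q$ and an $X$-valued $u$ such that, with $v=u$, the functions $r,q$ solve (2) with data $r_{0\varepsilon},q_{0\varepsilon}$, and
$$
\int_\Omega(\rho\,\partial_tu+j\cdot\nabla u)\cdot\varphi+\mathcal A(u,\varphi)=\int_\Omega P\operatorname{div}\varphi\quad(\varphi\in X),\qquad u(0)=u_{0\varepsilon}.\tag{4}
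$$

**Lemma 1.** *This problem has a solution on $[0,1/\varepsilon]$. It satisfies $0<\alpha r\le q\le\beta r$ and*
$$
E'+\mathcal A(u,u)\le0,\qquad \|r(t)\|_2^2+\int_0^t\!\!\int_\Omega\sigma=\|r_{0\varepsilon}\|_2^2 .\tag{5}
$$
*For $T\le1/\varepsilon$,*
$$
\begin{gathered}
\sup_{t\le T}\big(\|r\|_4+\|ru\|_2+\|P\|_1\big)+\|u\|_{L^2H^1}\le C,\\
\iint\sigma|u|^2+\varepsilon\iint\big(|\nabla r|^2+|\nabla q|^2+P^2\big)\le C .
\end{gathered}\tag{6}
$$

*Proof.* Given $v\in C([0,1/\varepsilon];X)$, solve (2) for $r$ and $q$. By linearity and comparison, $\alpha r\le q\le\beta r$ and
$$
e^{-\Lambda}\min r_{0\varepsilon}\le r\le e^{\Lambda}\max r_{0\varepsilon},\qquad \Lambda=\tfrac12\int_0^{1/\varepsilon}\|\operatorname{div}v\|_\infty\,dt .\tag{7}
$$
Now (4) is a linear ODE for $u$, with continuous coefficients and a positive definite mass matrix. The solution map $v\mapsto u$ is continuous and sends bounded sets to bounded subsets of $C^1([0,1/\varepsilon];X)$. It is therefore compact. By Schaefer's theorem, it has a fixed point provided the solutions of $v=\theta u$, $0\le\theta\le1$, form a bounded set.

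For $f\in\{r,q\}$ and $k\ge1$, multiply (2) by $2kf^{2k-1}$:
$$
\partial_tf^{2k}+\operatorname{div}\big(f^{2k}v-\varepsilon\nabla f^{2k}\big)+(k-1)f^{2k}\operatorname{div}v=-\big(4-\tfrac2k\big)\varepsilon|\nabla f^k|^2 .\tag{8}
$$
In particular,
$$
\partial_t\rho+\operatorname{div}j=-\sigma .\tag{9}
$$
Suppose $v=\theta u$. Take $\varphi=\theta u$ in (4). Use (9) for the kinetic energy, and use (8) with $(f,k)=(r,\gamma)$ and $(q,2)$ for the pressure. This gives
$$
\frac d{dt}\int_\Omega\Big(\frac\theta2\rho|u|^2+H\Big)+\theta\mathcal A(u,u)+\frac\theta2\int_\Omega\sigma|u|^2+\varepsilon\int_\Omega\Big(c_\gamma|\nabla r^\gamma|^2+\frac32|\nabla q^2|^2\Big)=0,\tag{10}
$$
where $c_\gamma>0$. Since $\theta^2\le\theta$, this bounds $\int\mathcal A(v,v)\,dt$ and $\sup_t\int_\Omega\rho|v|^2$ independently of $\theta$. As $X$ is finite-dimensional, the first bound controls $\Lambda$. By (7), the second then controls $\sup_t\|v\|_X$. Hence a fixed point exists.

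Identity (10) with $\theta=1$, identity (8) with $k=1$, and the inequality $r\le q/\alpha$ give (5) and all of (6) except the bound on $P^2$. For that bound, apply Ladyzhenskaya's inequality $\|f\|_4^4\le C\|f\|_2^2\|f\|_{H^1}^2$ to $r^\gamma$ and $q^2$, and use (10). ∎

By (6), Hölder's inequality and $H^1_0\subset L^6$,
$$
\begin{gathered}
\|\rho u\|_{L^\infty L^{4/3}}+\|\rho u\|_{L^2L^{3/2}}+\|\rho u\otimes u\|_{L^1L^{6/5}}+\|\sigma u\|_{L^1(Q)}\le C,\\
\|\varepsilon u\otimes\nabla\rho\|_{L^1L^{12/11}}\le C\varepsilon^{1/2}.
\end{gathered}\tag{11}
$$
The last estimate uses $\nabla\rho=2r\nabla r$ and $\frac16+\frac14+\frac12=\frac{11}{12}$.

Combining (4) and (9) gives the conservative form of the momentum equation:
$$
\frac d{dt}\int_\Omega\rho u\cdot\varphi=B(\varphi)\qquad\big(\varphi\in H^1(0,T;X)\big),\tag{12}
$$
where
$$
B(\varphi)=\int_\Omega\Big(\rho u\cdot(\partial_t\varphi+u\cdot\nabla\varphi)-\varepsilon u\cdot(\nabla\rho\cdot\nabla)\varphi-\sigma u\cdot\varphi+P\operatorname{div}\varphi\Big)-\mathcal A(u,\varphi).
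$$
If $\varphi\in H^1(0,T;H^3_0)$ vanishes at $t=0$ and $t=T$, then $\int_0^TB(\Pi_N\varphi)\,dt=0$. Estimating $B(\varphi-\Pi_N\varphi)$ by (3), (6) and (11), we obtain
$$
\Big|\int_0^TB(\varphi)\,dt\Big|\le C\varepsilon^5\|\varphi\|_{H^1(0,T;H^3)} .\tag{13}
$$

## 3. The flux estimate

Let $F=P-\nu\operatorname{div}u$ be the effective viscous flux.

**Lemma 2.** *Let $\phi\in C_c^\infty(Q)$, and fix $\eta_0\in(0,1]$ such that $d>\eta_0$ on $\operatorname{supp}\phi$. For $\varepsilon^{9/8}\le\eta\le\eta_0$,*
$$
\Big|\iint\phi F\,\big(r-[r]_\eta\big)\Big|\le C_\phi\big(\eta^{1/6}+\varepsilon^{1/8}\big).
$$

*Proof.* Put $\delta=\varepsilon^{9/8}$. For $\delta\le\tau\le\eta$, let $K(x)=x\,\omega_\tau(x)$ and $w=K*r$. Differentiation and scaling give
$$
\operatorname{div}K=-\tau\partial_\tau\omega_\tau,\qquad \operatorname{curl}K=0,\qquad \|\nabla^kK\|_\ell=C_{k,\ell}\,\tau^{2/\ell-1-k}.
$$
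Hence $\operatorname{div}w=-\tau\partial_\tau[r]_\tau$ and $\operatorname{curl}w=0$. By Young's inequality,
$$
\|w\|_\infty\le\|K\|_{4/3}\|r\|_4\le C\tau^{1/2},\qquad \|\nabla w\|_{12}\le\|\nabla K\|_{6/5}\|r\|_4\le C\tau^{-1/3}.\tag{14}
$$
From now on we work on $\{d>\eta_0\}$. There, (2) gives
$$
\partial_tw=-\sum_i\partial_iK*(ru_i-\varepsilon\partial_ir)+\tfrac12K*(r\operatorname{div}u).
$$
The functions convolved with $\partial_iK$ and $K$ are bounded in $L^2L^1$, and $\|K\|_{H^4}\le C\tau^{-4}$. Thus $\|\phi w\|_{H^1(0,T;H^3)}\le C\tau^{-4}$, and (13) yields
$$
\Big|\int_0^TB(\phi w)\,dt\Big|\le C\varepsilon^5\delta^{-4}=C\varepsilon^{1/2}.\tag{15}
$$

The material derivative $\dot w=\partial_tw+u\cdot\nabla w$ equals
$$
\int r(x-y)\,\big((u(x)-u(x-y))\cdot\nabla\big)K(y)\,dy+\tfrac12K*(r\operatorname{div}u)+\varepsilon\sum_i\partial_iK*\partial_ir .
$$
For $|y|\le\tau$, the Gagliardo–Nirenberg inequality gives
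$$
\|u-u(\cdot-y)\|_{12}\le C\|u-u(\cdot-y)\|_2^{1/6}\|\nabla u\|_2^{5/6}\le C\tau^{1/6}\|\nabla u\|_2 .
$$
Estimating the three terms of $\dot w$ in order, we get
$$
\|\dot w\|_3\le C\tau^{1/6}\|\nabla K\|_1\|r\|_4\|\nabla u\|_2+C\|K\|_{12/7}\|r\operatorname{div}u\|_{4/3}+C\varepsilon\|\nabla K\|_{6/5}\|\nabla r\|_2 .
$$
Therefore
$$
\|\dot w\|_{L^2L^3}\le C\big(\tau^{1/6}+\varepsilon^{1/2}\tau^{-1/3}\big).\tag{16}
$$

Expand $B(\phi w)$, writing $\mathcal A$ in terms of divergence and curl. The terms in which $w$ is not differentiated have coefficients bounded in $L^1(Q)$, so by (14) they contribute $O(\tau^{1/2})$. Since $\operatorname{curl}w=0$,
$$
\int_0^TB(\phi w)\,dt=\iint\phi\Big(F\operatorname{div}w+\rho u\cdot\dot w-\varepsilon u\cdot(\nabla\rho\cdot\nabla)w\Big)+O(\tau^{1/2}).
$$
By (11) and (14)–(16), it follows that
$$
\Big|\tau\frac d{d\tau}\iint\phi F\,[r]_\tau\Big|=\Big|\iint\phi F\operatorname{div}w\Big|\le C\big(\tau^{1/6}+\varepsilon^{1/2}\tau^{-1/3}\big).
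$$
Integrate against $d\tau/\tau$ from $\delta$ to $\eta$:
$$
\Big|\iint\phi F\,\big([r]_\delta-[r]_\eta\big)\Big|\le C\big(\eta^{1/6}+\varepsilon^{1/2}\delta^{-1/3}\big)=C\big(\eta^{1/6}+\varepsilon^{1/8}\big).
$$
The diffusion controls the scales below $\delta$. Indeed, by (6),
$$
\Big|\iint\phi F\,\big(r-[r]_\delta\big)\Big|\le C\|F\|_{L^2(Q)}\,\delta\,\|\nabla r\|_{L^2(Q)}\le C\delta/\varepsilon=C\varepsilon^{1/8}.
$$
Adding the last two estimates proves the lemma. ∎

## 4. Passage to the limit

We restore the index $\varepsilon$. Subsequences are chosen diagonally, so that they work for every $T$.

### Step 1. Weak limits

By (2), (9) and (12), the pairings of $r_\varepsilon,q_\varepsilon,\rho_\varepsilon$ with a fixed smooth test function, and of $\rho_\varepsilon u_\varepsilon$ with a fixed $e_i$, are bounded in $W^{1,1}(0,T)$. Helly's theorem and the bounds (6), (11) give a subsequence along which, for every $t$,
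$$
(r_\varepsilon,q_\varepsilon,\rho_\varepsilon,\rho_\varepsilon u_\varepsilon)(t)\rightharpoonup(r,q,\bar\rho,m)(t)\quad\text{in }L^4\times L^4\times L^2\times L^{4/3}.
$$
These spaces embed compactly in $H^{-1}(\Omega)$. By dominated convergence, all four sequences converge strongly in $L^2H^{-1}$.

We may also assume that $u_\varepsilon\rightharpoonup u$ in $L^2H^1_0$. Pairing strong with weak convergence gives first $m=\bar\rho u$, and then
$$
\iint r_\varepsilon^2|u_\varepsilon-u|^2=\iint\rho_\varepsilon u_\varepsilon\cdot(u_\varepsilon-2u)+\iint\rho_\varepsilon|u|^2\longrightarrow0 .\tag{17}
$$
Since $q_\varepsilon\le\beta r_\varepsilon$, it follows that $f_\varepsilon u_\varepsilon\rightharpoonup fu$ in $L^2(Q)$ for both $f=r$ and $f=q$.

After a further extraction, let $g_f$ be the weak limit of $(f_\varepsilon-f)\operatorname{div}u_\varepsilon$ in $L^2L^{4/3}$. By the boundary conditions, the weak form of (2) admits test functions that do not vanish on $\partial\Omega$. Since $\varepsilon\nabla f_\varepsilon\to0$ in $L^2(Q)$, we obtain
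$$
L_{1/2}f=\tfrac12g_f\quad\text{on }[0,T)\times\mathbb R^2,\qquad f(0)=f_0\qquad(f=r,q).\tag{18}
$$
Here and below, $L_c$ is formed with the limit velocity $u$.

### Step 2. The ratio does not oscillate

Let $s$ be a weak solution of $L_0s=0$, $s(0)=s_0$, with $\alpha\le s\le\beta$. To construct one, solve the transport equation with velocity $[u]_\eta$ by characteristics and take a weak-$*$ limit. The equation passes to the limit because $[u]_\eta\to u$ in $L^2H^1$. We claim that
$$
q_\varepsilon-sr_\varepsilon\to0\ \text{ in }L^2(Q),\qquad\text{and hence}\qquad q=sr.\tag{19}
$$

Put $S=[s]_\eta$ and $z=q_\varepsilon-Sr_\varepsilon$. Test the equation for $q_\varepsilon$ with $z$, test the equation for $r_\varepsilon$ with $Sz$, and subtract:
$$
\begin{aligned}
\frac12\frac d{dt}\|z\|_2^2+\varepsilon\|\nabla z\|_2^2={}&-\int_\Omega zr_\varepsilon L_0S-\int_\Omega zr_\varepsilon(u_\varepsilon-u)\cdot\nabla S\\
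&+\varepsilon\int_\Omega(z\nabla r_\varepsilon-r_\varepsilon\nabla z)\cdot\nabla S .
\end{aligned}
$$
For fixed $\eta$, the gradient $\nabla S$ is bounded. The last two terms therefore tend to zero in $L^1(0,T)$, by (17) and (6) respectively. Moreover, $zr_\varepsilon$ is bounded in $L^\infty L^2$ independently of $\eta$. Integrating in time and then replacing $S$ by $s$, we get
$$
\limsup_{\varepsilon\to0}\iint|q_\varepsilon-sr_\varepsilon|^2\le C\Big(\|(s_0-[s_0]_\eta)r_0\|_2^2+\|L_0[s]_\eta\|_{L^1L^2}+\|s-[s]_\eta\|_{L^4(Q)}^2\Big).
$$
By (F2), the right side tends to zero with $\eta$. This proves (19).

### Step 3. The defect $g_r$ is nonnegative

Fix $0\le\phi\in C_c^\infty(Q)$ and apply Lemma 2 with $\eta=\eta_0$. The functions $[r_\varepsilon]_{\eta_0}$ are uniformly bounded, and $F_\varepsilon$ and $r_\varepsilon\operatorname{div}u_\varepsilon$ are bounded in $L^1(Q)$. Hence $\iint\phi P_\varepsilon r_\varepsilon\le C_\phi$. Since $C^{-1}r_\varepsilon^p\le P_\varepsilon\le C(1+r_\varepsilon^p)$,
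$$
r_\varepsilon\text{ is bounded in }L^{p+1}_{\rm loc}(Q),\qquad P_\varepsilon\text{ and }F_\varepsilon\text{ are bounded in }L^{(p+1)/p}_{\rm loc}(Q).\tag{20}
$$
These two exponents are conjugate.

For fixed $\eta$, we have $[r_\varepsilon]_\eta\to[r]_\eta$ pointwise and boundedly, hence in $L^{p+1}(Q)$. A second application of Lemma 2 gives
$$
\limsup_{\varepsilon\to0}\Big|\iint\phi F_\varepsilon(r_\varepsilon-r)\Big|\le C_\phi\Big(\eta^{1/6}+\|[r]_\eta-r\|_{L^{p+1}(\operatorname{supp}\phi)}\Big).
$$
The right side tends to zero with $\eta$, so the left side is zero.

Put $P=ar^{2\gamma}+\frac12q^4$, which belongs to $L^{(p+1)/p}_{\rm loc}(Q)$. Then $\iint\phi P(r_\varepsilon-r)\to0$ by weak convergence, and therefore
$$
\nu\iint\phi\,g_r=\lim_{\varepsilon\to0}\iint\phi\,(P_\varepsilon-P)(r_\varepsilon-r).\tag{21}
$$

The pressure is increasing in both variables. Thus, at a point where $(P_\varepsilon-P)(r_\varepsilon-r)<0$, the differences $r_\varepsilon-r$ and $q_\varepsilon-q$ have opposite signs. This has two consequences:

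- $\alpha|r_\varepsilon-r|\le|(q_\varepsilon-q)-s(r_\varepsilon-r)|=|q_\varepsilon-sr_\varepsilon|$.
- Either $r_\varepsilon<r$ or $q_\varepsilon<q$, and in both cases $r_\varepsilon\le(\beta/\alpha)r$.

Consequently, almost everywhere in $Q$,
$$
(P_\varepsilon-P)(r_\varepsilon-r)\ge-C(1+r^p)\min\{r,\ |q_\varepsilon-sr_\varepsilon|\}.
$$
The right side tends to zero in $L^1_{\rm loc}(Q)$, by (19), (20) and dominated convergence. Hence (21) gives $g_r\ge0$.

### Step 4. Strong convergence

By (18) and (F2),
$$
L_{1/2}[r]_\eta=\tfrac12[g_r]_\eta+o(1)\quad\text{in }L^1L^{4/3}.
$$
Multiply by $2[r]_\eta$, which is nonnegative and bounded in $L^\infty L^4$, and integrate over $(0,t)\times\mathbb R^2$. The terms containing $u$ combine to $\operatorname{div}([r]_\eta^2u)$ and integrate to zero. Letting $\eta\to0$ gives $\|r(t)\|_2\ge\|r_0\|_2$ for almost every $t$.

For such $t$, weak convergence and the mass identity in (5) give
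$$
\|r_\varepsilon(t)-r(t)\|_2^2+\int_0^t\!\!\int_\Omega\sigma_\varepsilon\ \longrightarrow\ \|r_0\|_2^2-\|r(t)\|_2^2\le0 .
$$
So both terms on the left tend to zero. Using (19), and since $T$ is arbitrary,
$$
r_\varepsilon\to r\ \text{ and }\ q_\varepsilon\to q\ \text{ in }L^2(Q),\qquad \sigma_\varepsilon\to0\ \text{ in }L^1(Q).\tag{22}
$$
In particular, $g_r=g_q=0$.

By interpolation, $\|r_\varepsilon(t)-r(t)\|_3\to0$ boundedly for almost every $t$. Since $u\in L^2L^6$, this gives $(r_\varepsilon-r)u\to0$ in $L^2(Q)$. Together with (17), this proves the first assertion in
$$
r_\varepsilon u_\varepsilon\to ru\ \text{ in }L^2(Q),\qquad \sigma_\varepsilon u_\varepsilon\to0\ \text{ in }L^1(Q).\tag{23}
$$
The second follows from (6), (22) and the Cauchy–Schwarz inequality.

Set $\rho=r^2$ and $b=q^2$. It remains to exclude concentration of the pressure at the boundary. For large $i$,
$$
\operatorname{div}\chi_i=\mathbf 1_{\{d<1/i\}}+O(1/i),\qquad \|\chi_i\|_\infty+\|\nabla\chi_i\|_{12}\le Ci^{-1/12}.
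$$
For $\varepsilon\le1/i$, take $\varphi=\chi_i$ in (12) and integrate in time. By (6) and (11),
$$
\int_0^T\!\!\int_{\{d<1/i\}}P_\varepsilon\le Ci^{-1/12}.
$$
The bound in $L^\infty L^1$ controls short time intervals near $0$ and $T$, and (20) controls compact subsets of $Q$. Thus $P_\varepsilon$ is uniformly integrable on $Q$. Since $0\le H_\varepsilon\le CP_\varepsilon$, Vitali's theorem and (22) give
$$
P_\varepsilon\to P\ \text{ and }\ H_\varepsilon\to H\quad\text{in }L^1(Q).\tag{24}
$$

### Step 5. The limit is a solution

**(a)** This follows from Lemma 1 and $r_\varepsilon^p\le CP_\varepsilon$.

**(b)** Let $f\in\{r,q\}$, $\xi=f^2$ and $\xi_\eta=[f]_\eta^2$. Since $g_f=0$, (18) and (F2) give $L_{1/2}[f]_\eta\to0$ in $L^1L^{4/3}$. Multiply by $2[f]_\eta h'(\xi_\eta)$, which is bounded in $L^\infty L^4$:
$$
\partial_th(\xi_\eta)+\operatorname{div}(h(\xi_\eta)u)+\big(\xi_\eta h'(\xi_\eta)-h(\xi_\eta)\big)\operatorname{div}u\to0\quad\text{in }L^1 .
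$$
Since $\xi_\eta\to\xi$ in $L^2L^2$ and $\xi_\eta(0)\to\xi_0$ in $L^2$, we obtain (b).

**(c)** Take $\varphi=\psi(t)e_i$ in (12), with $\psi\in C_c^\infty([0,T))$, and integrate in time. The terms containing $\varepsilon\nabla\rho_\varepsilon$ and $\sigma_\varepsilon$ vanish in the limit, by (11) and (23). By (22)–(24), the quantities $\rho_\varepsilon u_\varepsilon$, $\rho_\varepsilon u_\varepsilon\otimes u_\varepsilon$ and $P_\varepsilon$ converge in $L^1(Q)$ to $\rho u$, $\rho u\otimes u$ and $P$. The viscous and initial terms also converge. General test functions follow by density, using (3).

**(d)** By (23) and (24), $E_\varepsilon\to E$ in $L^1(0,T)$. Multiply the energy inequality in (5) by $\psi$ and integrate by parts. Then use $E_\varepsilon(0)\to E_0$ and the weak lower semicontinuity of $u\mapsto\int\psi\,\mathcal A(u,u)\,dt$.

This proves the theorem for $\gamma>1$, and with it the theorem of Li and Sun. ∎

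## 5. The case $\gamma=1$

Run the same proof with $H$ replaced by $\tilde H=\frac12b^2$. In (10), the term with $c_\gamma$ is absent, and the right side becomes
$$
\theta a\int_\Omega\rho\operatorname{div}u\le\frac\theta2\mathcal A(u,u)+C\int_\Omega\tilde H ,
$$
where we used $\rho\le b/\alpha^2$. Gronwall's lemma and $P\le C(1+q^4)$ give the existence assertion of Lemma 1 and the bounds (6). The only other change is that the energy inequality has the right side $a\int_\Omega\rho_\varepsilon\operatorname{div}u_\varepsilon$.

Since $\rho_\varepsilon^2\le CP_\varepsilon$ is uniformly integrable, $\rho_\varepsilon\to\rho$ in $L^2(Q)$, so this right side passes to the limit. To obtain (d), it suffices to add $a$ times the identity
$$
\frac d{dt}\int_\Omega\rho\log\rho=-\int_\Omega\rho\operatorname{div}u,
$$
with initial value $\int_\Omega\rho_0\log\rho_0$.

This identity follows from (b) with $h_k(\xi)=\xi\log\frac{k\xi+1}{\xi+k}$, by dominated convergence as $k\to\infty$. Indeed, $h_k\to\xi\log\xi$ with $|h_k|\le\xi|\log\xi|$, and $\xi h_k'-h_k\to\xi$ with $0\le\xi h_k'-h_k\le\xi$. ∎
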